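# Point scatterers on a flat torus are quantum ergodic if and only if the torus is rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Laplacian on an arbitrary flat torus of dimension two or three, perturbed by finitely many point scatterers with arbitrary positions and couplings. We prove that the new eigenfunctions are quantum ergodic if and only if the torus is rational. On every irrational torus they localise in momentum. The same dichotomy holds for Šeba's billiard. No Diophantine condition is imposed. The localisation follows from a sharp inequality valid for all self-adjoint operators: a perturbation of rank $r$ mixes, on average, only $O(r)$ eigenspaces.

## 1. Introduction

### 1.1 Setting

Let $d\in\{2,3\}$, let $\mathbb T=\mathbb R^d/\Gamma$ be a flat torus with probability Haar measure $dx$, and let $L$ be the dual lattice. Put $e(t)=e^{2\pi it}$. The operator $A=-\Delta/4\pi^2$ has eigenfunctions $e(\xi\cdot x)$, $\xi\in L$, with eigenvalues $|\xi|^2$. We call its distinct eigenvalues *levels* and write $P_E$ for the spectral projections. For a set $C$ of vectors, put $C_E=\{\xi\in C:|\xi|^2=E\}$.

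The torus is *rational* if some positive multiple of $|\xi|^2$ is integer valued on $L$.

Fix distinct points $x_1,\dots,x_N\in\mathbb T$. Let $A_0$ be the restriction of $A$ to the functions in $H^2(\mathbb T)$ that vanish at every $x_i$. It has deficiency indices $(N,N)$. A *system of point scatterers* is any self-adjoint extension $B$ of $A_0$. Set
$$V_E=\operatorname{span}\Big\{\sum_{\xi\in L_E}e(\xi\cdot(x-x_i)):1\le i\le N\Big\},\qquad V=\bigoplus_E V_E .$$
The space $V^\perp$ is spanned by the Laplace eigenfunctions vanishing at all the $x_i$. These are the "old" eigenfunctions of $B$, which do not feel the scatterers. Hence $V$ reduces $B$.

The *new eigenfunctions* are the members $\psi_k$ of any orthonormal eigenbasis of $B|_V$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. For one nontrivial scatterer they are the usual normalised Green's functions. Put $n(X)=\#\{k:\lambda_k\le X\}$.

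Write $u(\xi)=\xi/|\xi|$, with $u(0)$ any fixed unit vector. For $a\in C^\infty(\mathbb T\times S^{d-1})$ define
$$\operatorname{Op}(a)\psi(x)=\sum_{\xi\in L}a(x,u(\xi))\,\hat\psi(\xi)\,e(\xi\cdot x).$$
A *quantum limit* is a limit of the functionals $a\mapsto\langle\operatorname{Op}(a)\psi_k,\psi_k\rangle$ along a subsequence. Let $\sigma$ be the uniform probability measure on $S^{d-1}$. The system is *quantum ergodic* if these functionals converge to $dx\otimes\sigma$ along a set of $k$ of density one.

### 1.2 Previous results

Šeba [1] introduced this model, in a rectangle, to ask whether a point scatterer makes an integrable system chaotic at the quantum level. For **one scatterer** the following is known.

- Equidistribution in position was proved by Rudnick and Ueberschär [2] in dimension two, and by Yesha [3] for the cubic torus and certain irrational three-tori.
- Quantum ergodicity was proved by Yesha [4] for the cubic torus and by Kurlberg and Ueberschär [5] for the square torus. Exceptional subsequences exist on both [6].
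- Berkolaiko, Keating and Winn [7] predicted that quantum ergodicity fails in irrational rectangles. Keating, Marklof and Winn [8] constructed localised subsequences under hypotheses on the spectrum.
- Kurlberg and Ueberschär [9] proved localisation for two-dimensional rectangular tori and rectangles whose squared aspect ratio is *Diophantine*. They use the pair correlation theorem of Eskin, Margulis and Mozes.

For **two scatterers** with Diophantine difference, Yesha [10] proved equidistribution in position, improving on Ueberschär's results for random scatterers. He left open the case of three or more scatterers, and both phase space equidistribution and scarring for two or more. For any number of scatterers, Verdasco [11] proved that quantum limits are invariant under the geodesic flow, under a non-focality condition that holds on tori.

General rational and irrational tori, in dimensions two and three, appear among the open problems in the survey [12, §4].

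### 1.3 Results

For a unit vector $\psi$, let
$$\tau_K(\psi)=\min_{|F|\le K}\ \sum_{E\notin F}\|P_E\psi\|^2$$
be its mass outside its $K$ heaviest levels.

**Theorem 1.** *Let the torus, the number $N\geq1$, the points $x_i$ and the extension $B$ be arbitrary.*

1. *Along a set of $k$ of density one, every quantum limit has the form $dx\otimes\nu$ with $\nu$ a probability measure on $S^{d-1}$. Moreover, for every $K\ge1$,*
$$\limsup_{X\to\infty}\frac1{n(X)}\sum_{\lambda_k\le X}\tau_K(\psi_k)\le\frac{180N}{K}.\tag{1.1}$$
2. *If $\mathbb T$ is rational, the system is quantum ergodic.*
3. *If $\mathbb T$ is irrational, then for every $\varepsilon>0$ there is a set of $k$ of lower density at least $1-\varepsilon$ along which every quantum limit is $dx\otimes\nu$ with $\nu$ singular to $\sigma$. If $d=2$, or more generally if $A$ has bounded multiplicities, $\nu$ is purely atomic. If $d=3$, it is carried by countably many spherical conics.*

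*In particular, the system is quantum ergodic if and only if $\mathbb T$ is rational.*

The localisation needs no information about level spacings. It comes from the following inequality.

**Theorem 2.** *Let $A$ be any self-adjoint operator, $S$ a set of $M$ of its eigenvalues, and $R\ge1$ an integer. One can attach to each $\lambda\in\mathbb R$ a set $S(\lambda)\subset S$ of at most $9R$ points so that the following holds. If $B$ is self-adjoint with $\operatorname{rank}\big((A-z)^{-1}-(B-z)^{-1}\big)\le r$ for nonreal $z$, and $\psi_k$ are orthonormal eigenvectors of $B$ with eigenvalues $\lambda_k$, then*
$$\sum_k\ \sum_{E\in S\setminus S(\lambda_k)}\|P_E\psi_k\|^2\le 10\,r\,\lceil M/R\rceil .$$

The method also covers Šeba's original billiard, Shigehara's strong coupling regime [13], and general manifolds.

**Theorem 3.**

(a) *Theorem 1 holds for $N$ interior scatterers in a rectangle or three-dimensional box with Dirichlet conditions. Here "rational" means that the squared side lengths have rational ratios, and eigenfunctions are identified with their odd extensions to the doubled torus.*

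(b) *Let $N=1$, $c\ge0$ and $c'\in\mathbb R$. Theorem 1 holds for the normalised Green's functions at the positive solutions $\lambda_k$ of*
$$\sum_{\xi\in L}\Big(\frac1{|\xi|^2-\lambda}-\frac{|\xi|^2}{|\xi|^4+1}\Big)=c'-c\log\lambda.\tag{1.2}$$

(c) *Take $N$ scatterers on a closed Riemannian manifold, or in a bounded Dirichlet domain, of dimension two or three. Then (1.1), with another absolute constant, holds for any complete orthonormal eigenbasis.*

Some earlier results are finer in their special cases. The papers [4, 5] allow arbitrary interlacing sequences in place of the eigenvalues, and at fixed coupling [9] obtains concentration on a single level. We do not claim these refinements in our generality.

Theorem 2 was suggested by the low rank structure of solutions of Sylvester equations [14] and by the near/far splitting of fast multipole methods. For a different obstruction concerning eigenvector matrices of rank one perturbations, see [15]. The rational case rests on an equidistribution theorem for lattice points twisted by an arbitrary character (Proposition 3.2). Its two-dimensional proof borrows ideas from Erdős and Hall [16] and from Montgomery and Vaughan [17].

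## 2. Finite rank perturbations

Let $A,B,r,\psi_k$ be as in Theorem 2. Let $m_k$ be the spectral measure of $A$ at $\psi_k$, and define the measure $\mu=\sum_km_k\otimes\delta_{\lambda_k}$ on $\mathbb R^2$.

For a compact interval $I$, possibly a point, let $\Omega(I)$ be the set of pairs $(E,\lambda)$ having one coordinate in $I$ and the other at distance greater than $|I|$ from $I$.

**Lemma 2.1.** $\mu(\Omega(I))\le5r$.

*Proof.* Let $I=[c-t,c+t]$ with $t>0$, and put $g(x)=t/(x-c-it)$. For real $x$ we have $|g(x)-i/2|=1/2$. Thus $g(A)-g(B)$ has norm at most $1$ and rank at most $r$. Its squared Hilbert–Schmidt norm is therefore at most $r$, so
$$\int|g(E)-g(\lambda)|^2\,d\mu=\sum_k\|(g(A)-g(B))\psi_k\|^2\le r.$$
The coordinates of a point of $\Omega(I)$ are, in some order, $c+tv$ and $c+tw$ with $|v|\le1$ and $|w|>3$. There the integrand equals
$$\frac{(w-v)^2}{(1+v^2)(1+w^2)}\ge\frac{(|w|-1)^2}{2(1+w^2)}\ge\frac15 .$$
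The case of a point follows from Fatou's lemma as $t\to0$. ∎

**Proof of Theorem 2.** Split $S$ into $\lceil M/R\rceil$ blocks of at most $R$ consecutive points. For a block $b$, let $I_b$ be its convex hull, and put
$$\ell_b=|I_b|,\qquad J_b=\{x:\operatorname{dist}(x,I_b)\le\ell_b\}.$$
Call $b$ *near* $\lambda$ if $\lambda\in J_b$. Let $S(\lambda)$ be the union of:

- the block with $\lambda\in I_b$, if there is one;
- the first four near blocks to the right of $\lambda$, and the first four to its left (all of them, if there are fewer).

Let $E\in S\setminus S(\lambda)$ lie in the block $b$. If $b$ is not near $\lambda$, then $(E,\lambda)\in\Omega(I_b)$.

Otherwise four near blocks $b_1,\dots,b_4$ lie between $\lambda$ and $b$. Number them starting from $\lambda$. Since $b_j$ is near $\lambda$,
$$\ell_{b_j}\ge\operatorname{dist}(\lambda,I_{b_j})>\sum_{i<j}\ell_{b_i}.$$
Hence
$$\operatorname{dist}(E,I_{b_1})>\ell_{b_2}+\ell_{b_3}+\ell_{b_4}>4\ell_{b_1}.$$
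So $\operatorname{dist}(E,J_{b_1})>3\ell_{b_1}=|J_{b_1}|$, while $\lambda\in J_{b_1}$. That is, $(E,\lambda)\in\Omega(J_{b_1})$.

Every pair occurring in the sum thus lies in one of the $2\lceil M/R\rceil$ sets $\Omega(I_b)$, $\Omega(J_b)$. Apply Lemma 2.1. ∎

**Sharpness.** Take $A=-i\,d/dx$ on $\mathbb R/2\pi\mathbb Z$, and let $B$ be the direct sum of the antiperiodic operators on $r$ equal arcs. The resolvents differ by rank at most $r$. An eigenvector of $B$ supported on one arc has
$$\|P_E\psi\|^2=\frac{r\sin^2(\pi(E-\lambda)/r)}{\pi^2(E-\lambda)^2},\qquad E\in\mathbb Z .$$
So $\tau_K(\psi)\asymp r/K$ for $K\ge r$, and the order $rM/R$ in Theorem 2 cannot be improved.

## 3. Proof of Theorem 1

From now on, implied constants may depend on the torus, the scatterers' positions, and any fixed coset or test function.

### 3.1 Arithmetic inputs

Define $H(X)$ as follows.

| | rational | irrational |
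|---|---|---|
| $d=2$ | $X/\sqrt{\log X}$ | $X$ |
| $d=3$ | $X$ | $X^{6/5}$ |

**Lemma 3.1.** *Let $C=\xi_0+qL$, where $\xi_0\in L$ and $q\ge1$ is an integer. The number of levels $E\le X$ with $C_E\ne\emptyset$ is $\gg H(X)$. If $\mathbb T$ is rational, it is also $O(H(X))$.*

*Proof for irrational tori.* In a basis of $L$, write $|\xi|^2=\sum_j\alpha_jQ_j(\xi)$, where the $Q_j$ are nonzero rational quadratic forms and the $\alpha_j$ are linearly independent over $\mathbb Q$. Put $Q=Q_1$. Then
$$Q\text{ is constant on each }L_E,\text{ and }Q\text{ is not a multiple of }|\xi|^2.\tag{3.1}$$
So for $E>0$, the set $L_E$ lies in the intersection of two quadrics with no common component. If $d=2$, Bézout's theorem gives $|L_E|\le4$.

If $d=3$, the intersection is a union of irreducible curves of total degree at most $4$. A line among them has at most one real point, since a sphere contains no real line. By Pila [18], an irreducible affine curve of degree $m$ has $O_{m,\epsilon}(P^{1/m+\epsilon})$ integer points in a box of side $P$, uniformly in the curve. Hence $|L_E|\ll X^{1/4+\epsilon}$ for $E\le X$.

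Since $C$ has $\gg X^{d/2}$ points with $|\xi|^2\le X$, the lower bound follows. ∎

We write $\mathbb E$ for the average over a finite set. An empty average is $0$.

**Proposition 3.2.** *Let $\mathbb T$ be rational and $C$ as above. Let $f(\xi)=Y(u(\xi))e(\xi\cdot y)$ with $Y$ continuous. Assume either that $y$ has infinite order in $\mathbb T$, or that $y=0$ and $\int Y\,d\sigma=0$. Then*
$$\sum_{E\le X}\big|\mathbb E_{\xi\in C_E}f(\xi)\big|=o(H(X)).$$

This proposition and the rational case of Lemma 3.1 are proved in Sections 4 and 5.

For $\psi\in L^2(\mathbb T)$ put $\nu_\psi=\sum_\xi|\hat\psi(\xi)|^2\delta_{u(\xi)}$. Define
$$\delta_E(Y)=\sup_{\varphi\in V_E,\ \|\varphi\|=1}\Big|\int Y\,d\nu_\varphi-\int Y\,d\sigma\Big|.$$

**Corollary 3.3.** *If $\mathbb T$ is rational and $Y$ is continuous, then $\sum_{E\le X}\delta_E(Y)=o(H(X))$.*

*Proof.* We may assume $\int Y\,d\sigma=0$. Call two scatterers equivalent if their difference has finite order in $\mathbb T$. Choose $q$ annihilating all these differences, and choose representatives $y_1,\dots,y_s$ of the classes.

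For $\varphi\in V_E$ and each coset $C$ of $qL$, there is a vector $c=(c_j)$, depending on $\varphi$ and $C$, with
$$\hat\varphi(\xi)=\sum_{j\le s}c_j\,e(-\xi\cdot y_j)\qquad(\xi\in C_E).$$
The differences $y_i-y_j$, $i\ne j$, have infinite order.

Fix $0<\varepsilon<1/2$. By Proposition 3.2, for all but $o(H(X))$ levels $E\le X$, and for every $C$, all the averages
$$\mathbb E_{C_E}Y(u(\xi))e(\xi\cdot(y_i-y_j))\ \ (\text{all }i,j),\qquad \mathbb E_{C_E}e(\xi\cdot(y_i-y_j))\ \ (i\ne j)$$
have modulus at most $\varepsilon/N$. For such $E$, and each nonempty $C_E$, expanding the square gives
$$\mathbb E_{C_E}|\hat\varphi|^2\ge(1-\varepsilon)|c|^2,\qquad\big|\mathbb E_{C_E}Y|\hat\varphi|^2\big|\le\varepsilon|c|^2 .$$
Multiplying by $|C_E|$ and summing over $C$ gives $\delta_E(Y)\le2\varepsilon$. There are $O(H(X))$ levels up to $X$, so the claim follows. ∎

### 3.2 Counting and energy localisation

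The domain of $A_0$ has codimension $N$ in the domains of both $A$ and $B$. Hence their resolvents differ by rank at most $N$. Also, for each compact interval $J$,
$$\Big|\#\{k:\lambda_k\in J\}-\sum_{E\in J}\dim V_E\Big|\le N.\tag{3.2}$$
To see this, let $J=[c-t,c+t]$ and intersect the spectral subspace of $A|_V$ for $J$ with the domain of $A_0$. This loses at most $N$ dimensions, and $\|(B-c)\varphi\|\le t\|\varphi\|$ on the intersection. This gives one inequality. Exchanging $A$ and $B$ gives the other.

Since $1\le\dim V_E\le N$, Lemma 3.1 gives
$$n(X)\gg H(X).\tag{3.3}$$
The $\lambda_k$ have multiplicity at most $2N$. Thus averages over $\lambda_k\le X$ and over initial segments of indices are interchangeable.

Put $t=X^{1/10}$. Call $k$ *regular* if $0\le\lambda_k\le X-2t$, and let $\sum'$ denote a sum over regular $k$.

The interval $[X-2t,X]$ contains $O(t)$ levels in the rational case. In the irrational case it contains $O(X^{(d-1)/2})$ levels, because the corresponding lattice points lie within bounded distance of a sphere. Both bounds are $o(H(X))$. By (3.2), all but $o(n(X))$ of the indices with $\lambda_k\le X$ are regular.

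Let $\eta_k=\sum_{|E-\lambda_k|>2t}\|P_E\psi_k\|^2$. Covering $[0,X]$ by intervals of length $t$ and applying Lemma 2.1 gives
$$\sum\nolimits'\eta_k\le5N\lceil X/t\rceil=o(n(X)).\tag{3.4}$$
For regular $k$, the mass of $\psi_k$ on levels above $X$ is at most $\eta_k$.

Apply Theorem 2 to $S=\{E\le X:V_E\ne0\}$, which has at most $n(X)+N$ elements. With (3.4), this gives
$$\sum_{\lambda_k\le X}\tau_{9R}(\psi_k)\le\Big(\frac{10N}R+o(1)\Big)n(X).$$
For $K\ge9$, take $R=\lfloor K/9\rfloor\ge K/18$ to obtain (1.1). For $K<9$, (1.1) is trivial.

### 3.3 Position

Let $a=e(\zeta\cdot x)Y(u)$ with $0\ne\zeta\in L$ and $|Y|\le1$. Then $\|\operatorname{Op}(a)\|\le1$ and
$$\langle\operatorname{Op}(a)\psi,\psi\rangle=\sum_\xi Y(u(\xi))\hat\psi(\xi)\overline{\hat\psi(\xi+\zeta)}.$$
Let $\Pi$ be the Fourier projection onto
$$\mathcal Z=\{\xi\in L:\ |\xi|^2\le X,\ \ |2\xi\cdot\zeta+|\zeta|^2|\le4t\}.$$
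For regular $k$, truncate $\psi_k$ to the levels within $2t$ of $\lambda_k$. Only $\xi\in\mathcal Z$ then contribute to the sum, so
$$|\langle\operatorname{Op}(a)\psi_k,\psi_k\rangle|\le2\sqrt{\eta_k}+\|\Pi\psi_k\|.\tag{3.5}$$
By Bessel's inequality, $\sum_k\|\Pi\psi_k\|^2\le\operatorname{tr}(\Pi P_V)$, where $P_V$ is the projection onto $V$. We claim this trace is $o(H(X))$.

In the irrational case it is at most $|\mathcal Z|\ll tX^{(d-1)/2}=o(H(X))$.

In the rational case, the levels $E\le\sqrt X$ contribute $O(\sqrt X)$. The remaining $\xi\in\mathcal Z$ satisfy $u(\xi)\cdot\zeta=o(1)$. Choose a continuous $Y_0\ge0$ that equals $1$ near $\zeta^\perp$ and has $\int Y_0\,d\sigma<\varepsilon$. For large $X$, these $\xi$ contribute at most
$$N\sum_{E\le X}\big(\varepsilon+\delta_E(Y_0)\big)=O(\varepsilon H(X))+o(H(X)),$$
by Corollary 3.3. This proves the claim.

By (3.3)–(3.5) and Cauchy–Schwarz, $|\langle\operatorname{Op}(a)\psi_k,\psi_k\rangle|$ tends to zero in mean. Diagonalise over $\zeta\neq0$ and a countable dense set of $Y$. This gives one set of density one along which all these matrix elements tend to zero.

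A general symbol $a=\sum_\zeta e(\zeta\cdot x)a_\zeta(u)$ satisfies $\sum_\zeta\|a_\zeta\|_\infty<\infty$. So every quantum limit along this set is $dx\otimes\nu$, where $\nu$ is a weak limit of the $\nu_{\psi_k}$. This proves part 1.

### 3.4 Momentum

**Rational tori.** We have $\nu_{\psi_k}=\sum_E\nu_{P_E\psi_k}$ and $P_E\psi_k\in V_E$. Bessel's inequality gives $\sum_k\|P_E\psi_k\|^2\le N$. Therefore
$$\sum\nolimits'\Big|\int Y\,d\nu_{\psi_k}-\int Y\,d\sigma\Big|\le N\sum_{E\le X}\delta_E(Y)+2\|Y\|_\infty\sum\nolimits'\eta_k=o(n(X)).$$
Another diagonal argument gives $\nu_{\psi_k}\to\sigma$ along a set of density one. With part 1, this proves part 2.

**Irrational tori.** By (1.1), for each $j\geq1$ there is $K_j$ such that
$$\mathcal E_j=\{k:\tau_{K_j}(\psi_k)>1/j\}$$
has upper density less than $\varepsilon2^{-j}$. Delete finitely many elements of $\mathcal E_j$ so that $|\mathcal E_j\cap[1,m]|\le\varepsilon2^{-j}m$ for all $m$. Remove $\bigcup_j\mathcal E_j$ from the set in part 1. What remains has lower density at least $1-\varepsilon$, and along it $\limsup_k\tau_{K_j}(\psi_k)\le1/j$ for every $j$.

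Let $dx\otimes\nu$ be a quantum limit along this set. By (3.1), $Q(u(\xi))$ is constant on each $L_E$. So the image of $\nu_{\psi_k}$ under $Q$ gives mass at least $1-\tau_K(\psi_k)$ to some set of $K$ points.

Giving mass at least $1-1/j$ to some set of $K_j$ points is a weakly closed condition on probability measures on a compact interval. Hence the image of $\nu$ is purely atomic. Thus $\nu$ is carried by countably many sets $\{u\in S^{d-1}:Q(u)=c\}$. These are $\sigma$-null, because $Q$ is not constant on the sphere.

If the multiplicities are bounded, the same argument applies to $\nu_{\psi_k}$ itself, and $\nu$ is purely atomic. This proves part 3. ∎

## 4. Rational lattices in dimension three

Rescale so that all inner products on $L$ are integers. The upper bound in Lemma 3.1 is then trivial. By uniform approximation, we may take $Y$ smooth. Put
$$r(n)=|C_n|,\qquad W(n)=\sum_{\xi\in C_n}f(\xi).$$
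Fix a nonzero $\rho\in C_c^\infty(0,\infty)$ with $\rho\ge0$, and let
$$F_f(t)=\sum_{\xi\in C}\rho(|\xi|^2/X)f(\xi)e(t|\xi|^2).$$
Define $F_1$ in the same way with $f=1$.

### 4.1 Mean squares

Let $c$ be a large constant. By Dirichlet's theorem, every $t$ can be written as
$$t=\frac ab+\frac vX,\qquad(a,b)=1,\quad 1\le b\le c\sqrt X,\quad|v|\le\frac{\sqrt X}{cb}.$$
For $F=F_f$ and $F=F_1$ we have the Weyl bound
$$|F(t)|^2\ll X^3b^{-3}(1+|v|)^{-3}.\tag{4.1}$$

To prove it, expand $|F|^2$ and fix the difference $h\in qL$ of the two variables. The remaining phase is linear. Its frequencies are $tm_i$, where $m_i=2h\cdot v_i\in\mathbb Z$ for a basis $(v_i)$ of $qL$. The map $h\mapsto(m_i)$ is injective, and $|m_i|\le c\sqrt X/2$ if $c$ is large. Summation by parts gives
$$|F(t)|^2\ll X^{3/2}\Big(\sum_{|m|\le c\sqrt X/2}(1+\sqrt X\,\|tm\|)^{-2}\Big)^3,$$
where $\|\cdot\|$ is the distance to the nearest integer.

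If $b\nmid m$, then $\|tm\|\ge\frac12\|am/b\|$, and these terms contribute $O(1)$ to the inner sum. If $b\mid m$, then $\|tm\|=|vm|/X$, and these terms contribute $O\big(1+\sqrt X/(b(1+|v|))\big)$. As $b(1+|v|)\ll\sqrt X$, (4.1) follows.

Now fix $a/b$ and $v$, and split $C$ into cosets of $bqL$. On each of them $e(a|\xi|^2/b)$ is constant. Let $\gamma(a/b)$ be its mean over these cosets, and put $\kappa=2\pi/\operatorname{covol}(qL)$. Then
$$X^{-3/2}F_1\Big(\frac ab+\frac vX\Big)\to\gamma(a/b)\Phi(v),\qquad X^{-3/2}F_f\Big(\frac ab+\frac vX\Big)\to0,\tag{4.2}$$
where $\Phi(v)=\kappa\int\rho(s)\sqrt s\,e(vs)\,ds$.

The first limit is a limit of Riemann sums. So is the second when $y=0$, and it vanishes because $\int Y\,d\sigma=0$. When $y$ has infinite order, $e(\xi\cdot y)$ is a nontrivial character of $bqL$, and summation by parts gives the second limit.

The majorant $b^{-3}(1+|v|)^{-3}$ is summable over fractions $a/b$ modulo $1$ and integrable in $v$. Parseval's identity and dominated convergence therefore give
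$$\sum_n\rho(n/X)^2|W(n)|^2=o(X^2),\qquad\sum_n\rho(n/X)^2r(n)^2\ll X^2.\tag{4.3}$$
Since $\sum_n\rho(n/X)r(n)\gg X^{3/2}$, Cauchy–Schwarz proves the lower bound in Lemma 3.1. Also, (4.1) and (4.2) at $v=0$ give $\gamma(a/b)\ll b^{-3/2}$.

### 4.2 Most nonempty spheres have many points

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\delta>0$ such that $\#\{n\le X:0<r(n)<\delta\sqrt X\}\le\varepsilon X$ for large $X$.*

*Proof.* For an integer $D\ge1$ put
$$\mathfrak S_D(n)=\sum_{b\mid D}\ \sum_{\substack{a\bmod b\\(a,b)=1}}\gamma(a/b)e(-an/b).$$
This is $D$ times the proportion of $\xi\in C$ with $|\xi|^2\equiv n\pmod D$. It is multiplicative in $D$, and it is positive whenever $r(n)>0$.

*Step 1.* We show that, with a constant independent of $D$,
$$\limsup_{X\to\infty}X^{-2}\sum_n\rho(n/X)^2\big|r(n)-\kappa\sqrt n\,\mathfrak S_D(n)\big|^2\ll\sum_{b\nmid D}b^{-2}.\tag{4.4}$$
Let $G(t)=\sum_n\rho(n/X)\kappa\sqrt n\,\mathfrak S_D(n)e(nt)$. By Poisson summation,
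$$G(t)=X^{3/2}\sum\gamma(a/b)\,\Phi(X(t-a/b)),$$
where the sum runs over all reduced fractions with $b\mid D$.

For fixed $U\ge1$, (4.2) gives $\int|F_1-G|^2=o(X^2)$ over the arcs $|t-a/b|\le U/X$ with $b\mid D$. On the rest of $\mathbb R/\mathbb Z$, the rapid decay of $\Phi$ gives $\int|G|^2\ll_DX^2U^{-2}$, and (4.1) gives
$$\int|F_1|^2\ll X^2\Big(U^{-2}+\sum_{b\nmid D}b^{-2}\Big).$$
Apply Parseval's identity and let $U\to\infty$ to obtain (4.4).

*Step 2.* We show that
$$\sup_D\ \operatorname{density}\{n:0<\mathfrak S_D(n)<\eta\}\to0\qquad(\eta\to0).\tag{4.5}$$
Let $D'$ be the part of $D$ composed of primes greater than $p_0$. The mean of $|\mathfrak S_{D'}-1|^2$ is $\ll\sum_{b>p_0}b^{-2}$. So $\mathfrak S_{D'}\ge1/2$ outside a set of density $O(1/p_0)$. It therefore suffices to prove (4.5) when $D=p^j$ runs over the powers of one fixed prime.

Regard $\mathfrak S_{p^j}$ as a function on $\mathbb Z_p$, and let $0\ne n\in\mathbb Z_p$. If $|\xi|^2=n$ has no solution in the $p$-adic closure of $C$, then $\mathfrak S_{p^j}(n)=0$ for large $j$, by compactness. If it has a solution, the gradient there is nonzero, and Hensel's lemma gives $\inf_j\mathfrak S_{p^j}(n)>0$.

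In both cases the positive values of $\mathfrak S_{p^j}(n)$ are bounded away from zero as $j$ varies. Continuity of Haar measure now gives (4.5).

*Step 3.* Take $\rho=1$ on $[\varepsilon/4,1]$. Choose $\eta$ so that the supremum in (4.5) is less than $\varepsilon/4$. Then take $D=j!$ with $j$ large. By (4.4), for large $X$ at most $\varepsilon X/4$ integers $n\in[\varepsilon X/4,X]$ satisfy both $\mathfrak S_D(n)\ge\eta$ and $r(n)<\kappa\eta\sqrt n/2$. The lemma follows with $\delta=\kappa\eta\sqrt\varepsilon/4$. ∎

Finally take $\rho=1$ on $[\varepsilon,1]$. Lemma 4.1, Cauchy–Schwarz and (4.3) give
$$\sum_{n\le X}|\mathbb E_{C_n}f|\le2\varepsilon X+1+\frac1{\delta\sqrt X}\sum_{\varepsilon X\le n\le X}|W(n)|=2\varepsilon X+o(X).$$
This proves Proposition 3.2 for $d=3$. ∎

## 5. Rational lattices in dimension two

### 5.1 Preliminaries

After a rotation and a dilation, $L$ has finite index in the ring of integers $\mathcal O=\mathbb Z+\mathbb Z\omega\subset\mathbb C$ of an imaginary quadratic field. Splitting $C$ into finitely many cosets and changing $q$, we may assume
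$$C=\xi_0+q\mathcal O,\qquad q\ge3,\quad\xi_0\ne0.$$
Let $b(n)$ be the indicator function of the norms of ideals. We use three classical results.

- **Landau.** We have $\sum_{n\le X}b(n)\asymp H(X)=X/\sqrt{\log X}$, also when $n$ is restricted to be prime to $q$.
- **Hecke** [19]. The number of $\pi\equiv1\pmod{q\mathcal O}$ with prime norm at most $X$ is asymptotic to a positive multiple of $X/\log X$, and their arguments are equidistributed.
- **The mean value bound** [20, Theorem 01]. If $h$ is multiplicative and $0\le h(p^j)\le c(j+1)$, then
$$\sum_{n\le X}h(n)\ll_c\frac X{\log X}\sum_{n\le X}\frac{h(n)}n\ll_c\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{h(p)}p\Big).$$

The upper bound in Lemma 3.1 is Landau's. For the lower bound, some ray class modulo $q$ supplies a fixed positive proportion of the ideal norms up to $X$ that are prime to $q$. Multiply its ideals by a fixed ideal in the inverse class, and then by $\xi_0$. This gives $\gg H(X)$ distinct norms, of size $O(X)$, of elements of $\xi_0(1+q\mathcal O)\subset C$. Lemma 3.1 is now proved in all cases.

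Let $\mathcal P$ be the set of split primes $p=\pi_p\bar\pi_p$ with $\pi_p\equiv1\pmod{q\mathcal O}$. If $p\in\mathcal P$ and $p\nmid m$, an element of norm $pm$ is divisible by exactly one of $\pi_p,\bar\pi_p$. Both are congruent to $1$, so
$$C_{pm}=\pi_pC_m\sqcup\bar\pi_pC_m.\tag{5.1}$$

For weights $w:\mathcal P\to[0,1]$, put $h_w(n)=b(n)\prod_{p\in\mathcal P,\ p\|n}w(p)$. Here $p\|n$ means that $p$ divides $n$ exactly once. The mean value bound gives, uniformly in $w$,
$$\sum_{n\le X}h_w(n)\ll\frac X{\log X}\sum_{n\le X}\frac{h_w(n)}n\ll H(X)\exp\Big(-\sum_{p\in\mathcal P,\ p\le X}\frac{1-w(p)}p\Big).\tag{5.2}$$

By uniform approximation, we may take $Y(u)=u^k$ with $k\in\mathbb Z$.

Suppose first that $y=0$ and $k\ne0$. By (5.1), $|\mathbb E_{C_n}f|\le h_w(n)$ with $w(p)=|\cos(k\arg\pi_p)|$. Hecke's theorem gives $\sum_{p\in\mathcal P}(1-w(p))/p=\infty$. So (5.2) proves Proposition 3.2 in this case, as in [16].

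For the rest of the section, $y$ has infinite order. Then $\theta(\xi)=\xi\cdot y\bmod1$ is a homomorphism $\mathcal O\to\mathbb R/\mathbb Z$ of infinite order. Put
$$\Theta(\beta)=(\theta(\beta),\theta(\omega\beta))\in\mathbb R^2/\mathbb Z^2 ,$$
and let $\|\cdot\|$ be the sup-norm distance to $0$ on this torus. For $\pi=\pi_1+\pi_2\omega$, write $[\pi,z]=\pi_1z_1+\pi_2z_2$. Then $\theta(\pi\beta)=[\pi,\Theta(\beta)]$.

### 5.2 Two lemmas

**Lemma 5.1.** *Let $Z\ge2$, let $(z_\alpha)_{\alpha\in\mathcal A}$ be $Z^{-1/2}$-separated points of $\mathbb R^2/\mathbb Z^2$, and let $|c_\alpha|\le1$. Let $\Lambda$ be the set of $\pi\in\mathcal O$ with prime norm at most $Z$. Then*
$$\sum_{\pi\in\Lambda}\big|\mathbb E_\alpha\,c_\alpha e([\pi,z_\alpha])\big|\ll|\mathcal A|^{-1/4}\frac Z{\log Z}.$$

*Proof.* Let $R(h)=\#\{\pi\in\Lambda:\pi+h\in\Lambda\}$. For $h\ne0$, sieve by the split primes $3\le\ell\le Z^{1/10}$. With $O(Z^{1/10})$ exceptions, both $\pi$ and $\pi+h$ are units in each $\mathcal O/\ell\cong\mathbb F_\ell^2$.

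The proportion of residue classes allowed is $(1-2/\ell)^2$ if $\ell\nmid|h|^2$, and at most $(1-1/\ell)^2$ otherwise. The upper bound sieve gives
$$R(h)\ll\frac Z{\log^2Z}\prod_{\ell\mid |h|^2}(1+1/\ell)^2 .$$
Apply the mean value bound to the number of ideals of norm $n$, multiplied by $\prod_{\ell\mid n}(1+1/\ell)^4$. Including the trivial term $h=0$, this gives $\sum_hR(h)^2\ll Z^3/\log^4Z$.

Let $T(z)=\sum_{\pi\in\Lambda}a_\pi e([\pi,z])$ with $|a_\pi|\le1$. The two-dimensional large sieve [21] states that $\sum_\alpha|P(z_\alpha)|^2\ll Z\int|P|^2$ for trigonometric polynomials $P$ with frequencies $O(\sqrt Z)$. Taking $P=T^2$,
$$\sum_\alpha|T(z_\alpha)|^4\ll Z\sum_hR(h)^2\ll(Z/\log Z)^4 .$$
For suitable $a_\pi$, the sum in the lemma equals $\mathbb E_\alpha c_\alpha T(z_\alpha)$. Hölder's inequality finishes the proof. ∎

The next lemma takes the place of a Diophantine condition.

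**Lemma 5.2.** *Fix $0<\kappa<1$ and let $\mathcal B_Z=\{\beta\in\mathcal O:|\beta|^2\le Z,\ \|\Theta(\beta)\|\le Z^{-\kappa}\}$. The number of distinct norms of elements of $\mathcal B_Z$ is $o(H(Z))$.*

*Proof.* Suppose it is $\gg H(Z)$ along a sequence $Z\to\infty$. By the pigeonhole principle, two elements of $\mathcal B_Z$ differ by some $h\ne0$ with $j:=|h|^2\ll\sqrt{\log Z}$. We have $\|\Theta(h)\|\le2Z^{-\kappa}$.

Since $j=\bar hh$, both $\theta(j)$ and $\theta(j\omega)$ are $O(|h|Z^{-\kappa})$ modulo $1$. Hence
$$\theta(\beta)=\theta_0(\beta)+\operatorname{Re}(w\beta),\qquad j\theta_0=0,\qquad w\in\mathbb C,\quad|w|\ll Z^{-\kappa},$$
for a homomorphism $\theta_0:\mathcal O\to\mathbb R/\mathbb Z$.

Write $\Theta=\Theta_0+\Theta_1$ accordingly. The real linear map $\Theta_1:\mathbb C\to\mathbb R^2$ satisfies $|\Theta_1(\beta)|\asymp|w||\beta|$. It sends $\mathcal B_Z$ into the $Z^{-\kappa}$-neighbourhood of $j^{-1}\mathbb Z^2$.

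If $|w|\sqrt Z\ge Z^{-\kappa/2}$, count the relevant points of $j^{-1}\mathbb Z^2$ and the $\beta$ mapped near each. This gives
$$|\mathcal B_Z|\ll(1+j|w|\sqrt Z)^2(1+Z^{-\kappa}/|w|)^2\ll Z^{1-\kappa},$$
a contradiction for large $Z$.

So $|w|\sqrt Z<Z^{-\kappa/2}$, and $\|\Theta_0(\beta)\|\ll Z^{-\kappa/2}$ on $\mathcal B_Z$. As $j\Theta_0=0$, this forces $\mathcal B_Z$ into the ideal
$$\mathfrak a=\ker\Theta_0=\{\beta:\theta_0(\beta\mathcal O)=0\}.$$
Its norm $m$ satisfies $m\le j^2$ and $m\theta_0=0$. Since $\theta_0\to\theta$ and $\theta$ has infinite order, $m\to\infty$.

For $0\ne\beta\in\mathfrak a$, the integer $|\beta|^2/m$ is an ideal norm. So $\mathcal B_Z$ has $O(H(Z/m))=o(H(Z))$ distinct norms, again a contradiction. ∎

### 5.3 End of the proof of Proposition 3.2

Fix $0<\varepsilon<1$ and a finite set $\mathcal Q\subset\mathcal P$, and let $X$ be large. Discard $n=0$, and discard every $n\le X$ having no prime $p\in\mathcal P$ with $p\|n$ and $p>X^\varepsilon$. By (5.2) and Hecke's theorem, this removes $O(\varepsilon^{c_0}H(X))$ levels, for some $c_0>0$.

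Write each remaining $n$ with $C_n\ne\emptyset$ as $n=pn'$ with such a prime $p$, so that $n'\le X^{1-\varepsilon}$. Write $n'=sm$, where $s$ is the product of the primes of $\mathcal Q$ dividing $n'$ exactly once. Let $\mathcal A_s$ be the set of products formed by choosing one of $\pi_\ell,\bar\pi_\ell$ for each prime $\ell\mid s$.

By (5.1), the elements of $C_n$ are exactly the products $\pi\alpha\gamma$ with $\pi\in\{\pi_p,\bar\pi_p\}$, $\alpha\in\mathcal A_s$ and $\gamma\in C_m$, each occurring once. Thus
$$|\mathbb E_{C_n}f|\le\mathbb E_{\gamma\in C_m}\ \mathbb E_{\pi}\Big|\mathbb E_{\alpha\in\mathcal A_s}(\alpha/|\alpha|)^k\,e([\pi,\Theta(\alpha\gamma)])\Big|.\tag{5.3}$$
Call $n'$ *good* if, for every $\gamma\in C_m$, the points $\Theta(\alpha\gamma)$, $\alpha\in\mathcal A_s$, are $X^{-\varepsilon/2}$-separated.

**Good $n'$.** Sum (5.3) over $p$, using Lemma 5.1 with $Z=X/n'\ge X^\varepsilon$. The result is
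$$\ll|\mathcal A_s|^{-1/4}\frac X{\varepsilon n'\log X}.$$
Now sum over $n'$ using (5.2), with $w=2^{-1/4}$ on $\mathcal Q$ and $w=1$ elsewhere. The total is
$$\ll\varepsilon^{-1}H(X)\exp\Big(-(1-2^{-1/4})\sum_{\ell\in\mathcal Q}\frac1\ell\Big).$$

**Other $n'$.** Here $\|\Theta((\alpha-\alpha')\gamma)\|<X^{-\varepsilon/2}$ for some $\gamma\in C_m$ and distinct $\alpha,\alpha'\in\mathcal A_s$. Since $|\alpha-\alpha'|^2m\le4n'\le X$, the integer $|\alpha-\alpha'|^2m$ belongs to
$$\mathcal N=\{|\beta|^2:\ 0<|\beta|^2\le X,\ \|\Theta(\beta)\|\le X^{-\varepsilon/2}\}.$$
For $Z\le X$, every element of $\mathcal N\cap[1,Z]$ is the norm of an element of $\mathcal B_Z$, with $\kappa=\varepsilon/2$. Lemma 5.2 and partial summation give $\sum_{l\in\mathcal N}1/l=o(\sqrt{\log X})$.

The triple $(s,\alpha,\alpha')$ ranges over a finite set depending only on $\mathcal Q$. So $\sum1/n'=o(\sqrt{\log X})$ over these $n'$. Each of them comes with $O(X/(\varepsilon n'\log X))$ primes $p$. Their total contribution is therefore $o(H(X))$.

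Altogether, with a constant independent of $\varepsilon$ and $\mathcal Q$,
$$\limsup_{X\to\infty}\frac1{H(X)}\sum_{n\le X}|\mathbb E_{C_n}f|\ll\varepsilon^{c_0}+\varepsilon^{-1}\exp\Big(-(1-2^{-1/4})\sum_{\ell\in\mathcal Q}\frac1\ell\Big).$$
Let $\mathcal Q$ increase to $\mathcal P$, and then let $\varepsilon\to0$. This completes the proofs of Proposition 3.2 and Theorem 1. ∎

## 6. Proof of Theorem 3

**(a)** Let the box have sides $l_1,\dots,l_d$. Its Dirichlet eigenfunctions are $\prod_j\sin(\pi m_jx^{(j)}/l_j)$. Now $V_E$ is the span of the projections of the $\delta_{x_i}$ onto the Dirichlet eigenspace, so $\dim V_E\le N$.

After odd extension, $V_E$ is contained in the corresponding space for the $2^dN$ mirror images of the scatterers on $\mathbb R^d/\prod_j2l_j\mathbb Z$. So Corollary 3.3 still holds.

Some $V_E$ may vanish, but Section 3 used their nonvanishing only to prove (3.3). Choose $q\ge2$ divisible by the denominators of those ratios $x_1^{(j)}/l_j$ that are rational. If every $m_j\equiv1\pmod q$, the eigenfunction does not vanish at $x_1$. Lemma 3.1, applied to this coset, gives (3.3). The rest of Section 3 is unchanged.

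**(b)** The map $h\mapsto\sum_\xi h(|\xi|^2)e(\xi\cdot(x-x_1))$ identifies $L^2(\varrho_0)$ with $V$, where $\varrho_0=\sum_E|L_E|\delta_E$. Let $\varrho$ be $\varrho_0$ plus $c$ times Lebesgue measure on $(-\infty,0)$. Let $\tilde A$ be multiplication by $s$ on $L^2(\varrho)$. For $\lambda>0$,
$$\int_{-\infty}^0\Big(\frac1{s-\lambda}-\frac s{1+s^2}\Big)ds=\log\lambda .$$
So (1.2) reads
$$\int\Big(\frac1{s-\lambda}-\frac s{1+s^2}\Big)d\varrho(s)=c'.$$
There is exactly one solution between consecutive levels, so (3.2) holds.

By Krein's resolvent formula (see [22]), the solutions are eigenvalues of a single self-adjoint operator $\tilde B$ whose resolvent differs from that of $\tilde A$ by rank one. The eigenvectors are $(s-\lambda_k)^{-1}$.

The part of this eigenvector on $s<0$ has squared norm $c/\lambda_k$. The part on $s\ge0$ is the Green's function. Its squared norm is $\gg\lambda_k^{-1/2}$, as one sees from the lattice points with $|\xi|^2=\lambda_k+O(\sqrt{\lambda_k})$.

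Thus the normalised Green's functions differ by $o(1)$ in norm from orthonormal eigenvectors of $\tilde B$. Apply Lemma 2.1, Theorem 2 and Bessel's inequality to those eigenvectors. Every averaged estimate in Section 3 then holds for the Green's functions, with an additional error $o(n(X))$.

**(c)** At most $N$ eigenvalues of $B$ are negative. By Lemma 2.1 with $I=[0,X]$, the eigenfunctions with $0\le\lambda_k\le X$ have total mass at most $5N$ on levels above $2X$. By Weyl's law and the argument for (3.2), the number of levels up to $2X$ is at most $(2^{d/2}+o(1))n(X)$. Apply Theorem 2 to these levels. ∎
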